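# Optimal local regularity and upper bounds for densities of Itô processes, with an application to square root-type diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Itô processes in $\mathbb R^m$ whose coefficients may be random or path-dependent, and are controlled only on an open set $D$. If the coefficients are elliptic and of class $C^k$ on $D$ with a Dini modulus, the law at time $t$ has a $C^k$ density on $D$, and
$$|\partial^\alpha p_t(y)|\le Cr^{-m-|\alpha|}\,\mathbb P(|X_t-y|<r).$$
This extends a theorem of De Marco [*Ann. Appl. Probab.* **21** (2011) 1282–1321] and makes its exponents optimal. For the existence of a density a square-Dini modulus suffices, even as a pathwise condition. Both thresholds are exact: we give a counterexample for every modulus that fails them. We also obtain tail estimates, and the exact power of the density of a square root-type diffusion at the origin.

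## 1. Introduction

The regularity of the law of a diffusion near a point should depend only on the coefficients near that point. Following the local results of Kusuoka and Stroock [14], De Marco [5, Theorem 2.1] gave this principle a quantitative form. If the coefficients of an SDE in $\mathbb R^m$ are smooth and elliptic around $y_0$, a strong solution has a smooth density near $y_0$, and
$$|\partial^\alpha p_t(y)|\le \Lambda_\alpha\big(1+t^{-m(2|\alpha|+3)/2}\big)P_t(y_0).\tag{1.1}$$
Here $P_t(y_0)$ is the probability of visiting a ball around $y_0$ during $[(t-1)\vee t/2,\,t]$.

Our purpose is to find the optimal form of this theorem. We lower the exponent in (1.1) to $(m+|\alpha|)/2$ and replace the visiting probability by a probability at time $t$. We also drop the Markov structure and determine exactly how much regularity is needed. In terms of the modulus of continuity $\omega$ of the coefficients, the answer is as follows.

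- $C^k$ coefficients always give a $C^k$ density if and only if $\int_0^1\omega(r)\,dr/r<\infty$.
- A density always exists if and only if $\int_0^1\omega(r)^2\,dr/r<\infty$.

For *deterministic* coefficients the law solves a Fokker–Planck equation, and interior parabolic estimates are available. In particular, Dong, Escauriaza and Kim [6] prove continuity and a Harnack inequality under Dini mean oscillation. In this case our Theorem 2.1 is close to the PDE theory. Kröger [12] showed that Dini continuity is essentially necessary for $L^1$ estimates, and Fabes and Kenig [7] constructed singular transition probabilities for continuous coefficients. Our counterexamples are in their spirit.

Much less is known for a *random* diffusion coefficient. Fournier and Printems [8] proved existence of a density in dimension one under a Hölder condition. The method of Debussche and Romito [3, 17] gives Besov regularity in any dimension, but Romito [17] reaches the expected Hölder continuity only in dimension one. Bally and Caramellino [1] obtain existence for path-dependent coefficients with modulus $|\log r|^{-\kappa}$, $\kappa>2$. On that scale we prove existence for $\kappa>1/2$ and a continuous density for $\kappa>1$, and both ranges are sharp. The bounds of [2, 9, 13] allow irregular drifts, but require a constant or regular Markovian diffusion coefficient. Malliavin calculus requires differentiable coefficients, although it covers degenerate equations [14, 16], which we do not treat. To our knowledge, Theorem 2.1 for random coefficients and the square-Dini threshold are new.

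We freeze the coefficients shortly before time $t$, as in [8], but we do so again at every dyadic scale, as in Campanato's approach to Schauder estimates. The error at each scale is bounded by the mass of a small ball at time $t$, and Gronwall's lemma closes the estimate. We borrow a stopping argument from [5] and use Gaussian expansions of the type studied in [15]. The square-Dini result is modelled on Kakutani's theorem [11] and on the likelihood ratio of guided bridges [4]. The counterexamples imitate Riesz products [18].

Section 2.1 states the results. Sections 2.2 and 2.3 contain the main estimates, and Sections 2.4–2.6 prove the theorems. Section 3 treats square root-type diffusions. One technical lemma is proved in the Appendix.

## 2. Regularity and tail estimates of densities under local Dini conditions

### 2.1. Main results

Fix $t>0$ and a filtered probability space satisfying the usual conditions, with a $d$-dimensional Brownian motion $W$. Let
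$$X_s=X_0+\int_0^s b_u\,du+\int_0^s\sigma_u\,dW_u,\qquad 0\le s\le t,$$
be an Itô process in $\mathbb R^m$, and set $a_u=\sigma_u\sigma_u^*$. Any weak solution of an SDE has this form.

A *modulus* is a nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega(r)/r$ is nonincreasing and $\omega(1)=1$. Thus
$$\omega(\rho)\ge\rho\quad(\rho\le1),\qquad \omega(r)\le(1+r/\rho)\,\omega(\rho).\tag{2.1}$$
Fix an open set $D\subset\mathbb R^m$, constants $\lambda,K>0$ and an integer $k\ge0$.

**Definition 2.1.** Let $n\ge0$. A progressively measurable random field $\phi(u,x)$ on $[0,t]\times D$ belongs to $\mathcal C^n_\omega$ if the following hold.

(i) Each $\phi(u,\cdot)$ is $C^n$. Its derivatives of orders $0,\dots,n$ are bounded by $K$, and those of order $n$ have modulus of continuity $K\omega$.

(ii) For $x\in D$, $|\beta|\le n$ and $(t-1)^+\le s\le u\le t$,
$$\operatorname{Var}\big(\partial^\beta\phi(u,x)\mid\mathcal F_s\big)\le K^2(t-s)^{n-|\beta|}\,\omega(\sqrt{t-s})^2\quad\text{a.s. on }\{X_s\in D\}.$$

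The class $\mathcal C^{-1}_\omega$ consists of the progressively measurable fields bounded by $K$.

Condition (ii) says that the field can be forecast a short time ahead. It is automatic for deterministic fields, which may therefore be merely measurable in time. Our assumptions are:

- **(H1)** (*local ellipticity*) There are fields $a(u,x)=a(u,x)^*\ge\lambda I$ and $b(u,x)$ such that $a_u=a(u,X_u)$ and $b_u=b(u,X_u)$ whenever $X_u\in D$.
- **(H2)** (*local regularity*) $a\in\mathcal C^k_\omega$ and $b\in\mathcal C^{k-1}_\omega$.

**Theorem 2.1.** *Assume (H1), (H2) and $\int_0^1\omega(r)\,dr/r<\infty$. Then $X_t$ has a density $p_t\in C^k(D)$ on $D$. There is $C=C(m,k,\lambda,K,\omega)$ such that, whenever $B_r(y)\subset D$, $0<r\le1\wedge\sqrt t$ and $|\alpha|\le k$,*
$$|\partial^\alpha p_t(y)|\le C\,r^{-m-|\alpha|}\,\mathbb P(|X_t-y|<r).\tag{2.2}$$
*Moreover, for $|y'-y|<r/2$,*
$$|\partial^\alpha p_t(y')-\partial^\alpha p_t(y)|\le C\,r^{-m-|\alpha|}\,\omega^*\Big(\frac{|y'-y|}r\Big)\,\mathbb P(|X_t-y|<r),\tag{2.3}$$
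*where $\omega^*(h)=\int_0^1\min(1,h/u)\,\omega(u)\,du/u$.*

**Remark 2.1.** The hypotheses of [5, Theorem 2.1] imply ours for every $k$, with $D=B_{3R}(y_0)$ and $\omega(r)=r$. Taking $r=R\wedge\sqrt t$ gives, for $y\in B_R(y_0)$,
$$|\partial^\alpha p_t(y)|\le C(R^{-1}+t^{-1/2})^{m+|\alpha|}\,\mathbb P(|X_t-y|<r).$$
The last probability is at most $P_t(y_0)$. Brownian motion shows that the power of $t$ is optimal.

**Remark 2.2.** Here are two non-Markovian examples.

(a) Suppose that $a_u,b_u$ are bounded and $a_u\ge\lambda I$ while $X_u\in D$. Suppose also that
$$|a_u-a_s|\le K\omega\Big(\sqrt{u-s}+\max_{s\le v\le u}|X_v-X_s|\Big)$$
whenever $X$ stays in $D$ on $[s,u]$. Take the $x$-independent fields equal to $(a_u,b_u)$ when $X_u\in D$, and to $(\lambda I,0)$ otherwise. They satisfy (H1) and (H2) with $k=0$ on every $D'\Subset D$, with a larger $K$. Indeed, $a_s$ serves as a forecast, by (2.1) and Lemma 2.1(i) below.

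(b) Let $a(u,x)=A(x,Y_u)$ and $b(u,x)=B(x,Y_u)$, with $A,B\in C_b^\infty$ and $A\ge\lambda I$. Let $Y$ be adapted, with paths bounded in $C^{(k+\theta)/2}$ for some $0<\theta<1$. Forecasting by Taylor polynomials in time gives (H2) with $\omega(r)=r^\theta$. Hence $p_t\in C^{k,\theta}_{\rm loc}$.

For SDEs the constants can be made polynomial in the data, and this yields tail estimates.

**Theorem 2.2.** *Suppose that $b_u=b(X_u)$ and $\sigma_u=\sigma(X_u)$ for deterministic functions $b,\sigma$. Let $|\alpha|\le k$.*

*(a) Let $R,\lambda\le1\le K$. Suppose that $b,\sigma\in C^{k+1}(B_R(y))$, that their derivatives of orders $0,\dots,k+1$ are bounded there by $K$, and that $\sigma\sigma^*(y)\ge\lambda I$. Then*
$$|\partial^\alpha p_t(y)|\le C_{m,d,k}\Big(\frac1{\sqrt{\lambda t}}+\frac{K^2}\lambda+\frac K{R\sqrt\lambda}\Big)^{m+|\alpha|}\mathbb P(|X_t-y|<R).$$

*(b) Let $q,\bar q\ge0$. Suppose that for large $|y|$ these derivatives are $O(|y|^q)$ and $\sigma\sigma^*(y)\ge c|y|^{-\bar q}I$. Then, for large $|y|$ and all $t>0$,*
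$$|\partial^\alpha p_t(y)|\le C\big(t^{-1/2}|y|^{\bar q/2}+|y|^{2q+\bar q}\big)^{m+|\alpha|}\,\mathbb P(|X_t|>|y|-1).$$

Rapid decay therefore needs only the moments of $X_t$, and not those of $\sup_{s\le t}|X_s|$. For $m=1$ and $\alpha=0$ the power of $|y|$ is $2q+\bar q$, against $344q+36\bar q+144$ in [5]. We do not claim that this power is optimal.

Existence of a density requires less regularity.

**Theorem 2.3.** *In each of the following cases, $\mathbb P(E\cap\{X_t\in N\})=0$ for every Lebesgue null set $N$.*

*(a) (H1) and (H2) hold with $k=0$, $\int_0^1\omega(r)^2\,dr/r<\infty$, and $E=\{X_t\in D\}$.*

*(b) $X$ is any Itô process, and $E$ is the event on which*
$$\int_0^t|b_s|^2ds+\int_0^t\frac{|a_s-\bar a|^2}{t-s}\,ds<\infty$$
*for some positive definite matrix $\bar a$, which may depend on the outcome.*

Neither integral condition on $\omega$ can be weakened.

**Theorem 2.4.** *Let $\omega$ be a modulus, $m=1$, $t=1$ and $D=\mathbb R$. Consider $dX_s=\sqrt{a(s,X_s)}\,dW_s$ with $X_0=0$.*

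*(a) Suppose that $\int_0^1\omega(r)\,dr/r=\infty$. For every $k\ge0$ there is a deterministic $a\in\mathcal C^k_\omega$, with $\frac12\le a\le\frac32$, such that $X_1$ has no $W^{k,\infty}$ density on any neighbourhood of $0$.*

*(b) Suppose that $\int_0^1\omega(r)^2\,dr/r=\infty$. Then there is such an $a$, with $k=0$, for which the law of $X_1$ is singular. It also satisfies $|a(s,x)-a(s',x')|\le C\omega(|x-x'|+|s-s'|^{1/2})$.*

*In both cases $|a(s,x)-1|\le(1-s)^{k/2}\omega(\sqrt{1-s})$.*

By the last bound, the same process satisfies (H2) with the $x$-independent random field $a_s$. So the Dini condition is needed separately in each part of Definition 2.1.

**Notation.** We write $g_\Sigma$ for the centred Gaussian density with covariance $\Sigma$, and set $g_\epsilon=g_{\epsilon I}$, $B_r=B_r(0)$ and $A:B=\operatorname{tr}(AB^*)$. The positive constants $C,c$ may change from line to line. In Sections 2.2 and 2.3 we assume (H1), (H2), $t=1$ and $B_1\subset D$. Constants there depend only on $m,k,\lambda,K$ and on the order of the derivative being estimated.

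### 2.2. Local mass estimates

**Lemma 2.1.** *(i) Let $\nu$ be a stopping time, $0<h\le1$ and $\ell>0$. On $\{\nu\le t,\ B_\ell(X_\nu)\subset D\}$,*
$$\mathbb P\Big(\max_{\nu\le u\le(\nu+h)\wedge t}|X_u-X_\nu|\ge\ell\ \Big|\ \mathcal F_\nu\Big)\le Ce^{-c\ell^2/h}.$$

*(ii) There is $L=L(m,K)\ge4$ such that, for $L\rho\le\ell\le1/2$,*
$$\mathbb P\big(|X_s|\le\ell\text{ for some }s\in[1-\rho^2,1]\big)\le2\,\mathbb P(|X_1|<2\ell).$$

*Proof.* (i) The coefficients are bounded by $K$ until $X$ leaves $B_\ell(X_\nu)$. If $\ell\ge2Kh$, apply the exponential martingale inequality. Otherwise $\ell^2/h\le4K^2$, and the bound is trivial.

(ii) This is the Lévy–Ottaviani argument. Apply (i) at the first time $\nu\ge1-\rho^2$ with $|X_\nu|\le\ell$. For $L$ large, $|X_1-X_\nu|<\ell$ with conditional probability at least $1/2$. ∎

Set
$$\rho_j=\frac{2^{-j}}{2L},\qquad t_j=1-\rho_j^2,\qquad \mathsf M_j=\sup_{\rho_j\le r\le1}r^{-m}\,\mathbb P(|X_1|<r).$$

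**Lemma 2.2.** *Let $t_j\le u\le1$ and $\eta\ge\rho_j^{k+1}$. Let $\xi$ be a random variable with $0\le\xi\le1$ and $\mathbb E[\xi^2\mid\mathcal F_{t_j}]\le\eta^2$ on $\{X_{t_j}\in D\}$. Then*
$$\mathbb E\big[\xi\,e^{-|X_u|/\rho_j};\ |X_u|\le\tfrac14\big]\le C\eta\,\rho_j^m\,\mathsf M_j.$$

*Proof.* Put $\ell_i=2^iL\rho_j$ for $0\le i\le j$, so that $\ell_j=1/2$. Let $G_0=\{|X_{t_j}|\le\ell_0\}$ and $G_i=\{\ell_{i-1}<|X_{t_j}|\le\ell_i\}$ for $1\le i\le j$.

On $G_i$ with $i\ge1$, we have $|X_u|\ge\ell_i/4$ unless $X$ has moved by $\ell_i/4$ since time $t_j$. Lemma 2.1 therefore gives, for $0\le i\le j$,
$$\mathbb E[e^{-2|X_u|/\rho_j}\mid\mathcal F_{t_j}]\le Ce^{-c2^i}\ \text{ on }G_i,\qquad \mathbb P(G_i)\le C(2^i\rho_j)^m\mathsf M_j.$$
By the conditional Cauchy–Schwarz inequality, the events $G_i$ together contribute at most $C\eta\rho_j^m\mathsf M_j$.

It remains to consider $\{|X_{t_j}|>\frac12,\ |X_u|\le\frac14\}$. On this event $X$ reaches $\overline B_{1/2}$ after $t_j$ and then moves by $1/4$. Apply Lemma 2.1(i) at the entrance time, and then Lemma 2.1(ii). The probability is at most $Ce^{-c/\rho_j^2}\mathsf M_j\le C\rho_j^{m+k+1}\mathsf M_j$. ∎

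### 2.3. Bounds on the mollified law

Fix a multi-index $\alpha$, with $n=|\alpha|$ arbitrary, and fix $\epsilon>0$. A *jet* is a measurable function
$$\mathcal A(u)=\big((\hat a_\beta(u))_{|\beta|\le k},\ (\hat b_\beta(u))_{|\beta|\le k-1}\big)$$
whose components are symmetric matrices $\hat a_\beta$ and vectors $\hat b_\beta$, bounded by $K$, with $\hat a_0\ge\lambda I$. Define
$$|\mathcal A|_\rho=\sum_\beta\rho^{|\beta|}|\hat a_\beta|+\sum_\beta\rho^{|\beta|+1}|\hat b_\beta|,\qquad \Sigma_s=\epsilon I+\int_s^1\hat a_0(u)\,du,$$
$$L^{(l)}_u=\frac12\sum_{|\beta|=l}\frac{x^\beta}{\beta!}\,\hat a_\beta(u):\nabla^2+\sum_{|\beta|=l-1}\frac{x^\beta}{\beta!}\,\hat b_\beta(u)\cdot\nabla,\qquad 0\le l\le k.$$
Set $v^{(0)}_s=\partial^\alpha g_{\Sigma_s}$. For $1\le l\le k$, consider the equations
$$(\partial_s+L^{(0)}_s)v^{(l)}_s=-\sum_{i=1}^lL_s^{(i)}v_s^{(l-i)},\qquad v^{(l)}_1=0.\tag{2.4}$$

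**Lemma 2.3.** *The system (2.4) has a unique solution of the form $v^{(l)}_s=\sum_\gamma c^{(l)}_\gamma(s)\,\partial^\gamma g_{\Sigma_s}$, with finitely many Lipschitz coefficients $c^{(l)}_\gamma$. Put $v[\mathcal A]=\sum_{l\le k}v^{(l)}$. Suppose that $\rho\le1$, that $\epsilon\le\rho^2$ and $1-s\le\rho^2$, and that $\epsilon+1-s\ge\rho^2/4$. Then*
$$|\nabla^pv^{(l)}_s(x)|\le C\rho^{\,l-m-n-p}e^{-2|x|/\rho},\qquad p=0,1,2,\tag{2.5}$$
$$\big|v[\mathcal A]_s(x)-v[\tilde{\mathcal A}]_s(x)\big|\le C\rho^{-m-n-2}e^{-|x|/\rho}\int_s^1|\mathcal A(u)-\tilde{\mathcal A}(u)|_\rho\,du.\tag{2.6}$$

The proof is in the Appendix. Fix $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/8}$. The next estimate does not use the Dini condition.

**Proposition 2.1.** *If $J\ge0$ and $\rho_{J+1}^2<\epsilon\le\rho_J^2$, then*
$$\big|\mathbb E[\chi(X_1)\,\partial^\alpha g_\epsilon(X_1)]\big|\le C\sum_{j=0}^J\rho_j^{\,k-n}\,\omega(\rho_j)\,\mathsf M_j.$$

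*Proof.* *Step 1 (freezing).* Let $\mathcal A(u)=(\partial^\beta a(u,0),\partial^\beta b(u,0))$ be the random jet of the coefficients at the origin. For $u\ge t_j$, let $\mathcal A^j(u)$ be a jointly measurable version of $\mathbb E[\mathcal A(u)\mid\mathcal F_{t_j}]$. This is again a jet, and $V^j=v[\mathcal A^j]$ is $\mathcal F_{t_j}$-measurable. Put
$$\xi^j_u=\rho_j^k\omega(\rho_j)+|\mathcal A(u)-\mathcal A^j(u)|_{\rho_j}.$$
Then $\xi_u^j\le C$, and (H2) gives
$$\mathbb E[(\xi^j_u)^2\mid\mathcal F_{t_j}]\le C\rho_j^{2k}\omega(\rho_j)^2\quad\text{on }\{X_{t_j}\in D\}.\tag{2.7}$$

Let $I_j=[t_j,t_{j+1}]$ for $j<J$, and $I_J=[t_J,1]$. On $I_j$, Lemma 2.3 applies with $\rho=\rho_j$. Write $\mathcal L_u=\frac12a(u,x):\nabla^2+b(u,x)\cdot\nabla$. Itô's formula on each $I_j$ gives
$$\begin{aligned}\mathbb E[(\chi\,\partial^\alpha g_\epsilon)(X_1)]={}&\mathbb E[(\chi V^0_{t_0})(X_{t_0})]+\sum_{j\le J}\int_{I_j}\mathbb E\big[(\partial_u+\mathcal L_u)(\chi V^j_u)(X_u)\big]\,du\\&+\sum_{j<J}\mathbb E\big[\chi\,(V^{j+1}_{t_{j+1}}-V^j_{t_{j+1}})(X_{t_{j+1}})\big].\end{aligned}\tag{2.8}$$
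The stochastic integrals have bounded integrands, and so have mean zero. By Lemma 2.1(ii), the first term is at most $C\mathsf M_0$ in absolute value. It is absorbed by the term $j=0$ of the claimed bound.

*Step 2 (the integrals).* Write $\rho=\rho_j$, and let $L=\sum_lL^{(l)}$ be built from $\mathcal A^j$. Then
$$(\partial_u+\mathcal L)(\chi V^j)=\chi(\partial_u+L)V^j+\chi(\mathcal L-L)V^j+[\mathcal L,\chi]V^j.$$
By (2.4), we have $(\partial_u+L)V^j=\sum_{i+l>k}L^{(i)}v^{(l)}$. By (2.5), this is at most $C\rho^{k+1}\rho^{-m-n-2}e^{-|x|/\rho}$. The commutator obeys the same bound, because it vanishes for $|x|<1/8$.

By Taylor's formula and (2.1), the second-order coefficient of $\mathcal L-L$ is at most $C(1+|x|/\rho)^{k+1}\xi^j_u$. The first-order coefficient is at most $\rho^{-1}$ times the same quantity. For $k=0$ this last claim is just $|b|\le K\le K\omega(\rho)/\rho$. Altogether,
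$$|(\partial_u+\mathcal L_u)(\chi V^j_u)(x)|\le C\rho^{-m-n-2}\,\xi^j_u\,e^{-|x|/\rho}\,\mathbf 1_{\{|x|\le1/4\}}.$$
Since $|I_j|\le\rho^2$, Lemma 2.2 and (2.7) bound the $j$th integral by $C\rho^{k-n}\omega(\rho)\mathsf M_j$.

*Step 3 (the changes of jet).* For $u\ge t_{j+1}$, Jensen's inequality gives
$$|\mathcal A^{j+1}(u)-\mathcal A^j(u)|_\rho\le\mathbb E[\xi^j_u\mid\mathcal F_{t_{j+1}}].$$
By (2.6), the $j$th term of the last sum in (2.8) is at most
$$C\rho^{-m-n-2}\int_{t_{j+1}}^1\mathbb E\big[\xi^j_u\,e^{-|X_{t_{j+1}}|/\rho};\ |X_{t_{j+1}}|\le\tfrac14\big]\,du.$$
Lemma 2.2 again gives $C\rho^{k-n}\omega(\rho)\mathsf M_j$. ∎

### 2.4. Proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* Constants may now depend on $\omega$ as well.

*Step 1 (scaling).* Let $\ell=r/2$. The process $(X_{t-\ell^2(1-s)}-y)/\ell$, $0\le s\le1$, has coefficient fields
$$a(t-\ell^2(1-s),\,y+\ell x),\qquad \ell\,b(t-\ell^2(1-s),\,y+\ell x).$$
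Since $\ell\le1$, they satisfy (H1) and (H2) on $B_2$ with the same $\lambda,K,\omega$. We may thus assume $t=1$ and $B_2\subset D$. We must estimate the density on $B_1$ in terms of $P_0=\mathbb P(|X_1|<2)$.

*Step 2 (mass of small balls).* On $B_{\rho_J}$ we have $\chi g_{\rho_J^2}\ge c\rho_J^{-m}$. Proposition 2.1 with $\alpha=0$ therefore bounds $r^{-m}\mathbb P(|X_1|<r)$ for $\rho_{J+1}\le r\le\rho_J$. This gives
$$\mathsf M_{J+1}\le\mathsf M_0+C\sum_{j\le J}\omega(\rho_j)\,\mathsf M_j.$$
The Dini condition says that $\sum_j\omega(\rho_j)<\infty$. By the discrete Gronwall lemma,
$$\sup_j\mathsf M_j\le C\mathsf M_0\le C\,\mathbb P(|X_1|<1).$$

*Step 3 (removing the mollification).* Let $f_\epsilon(z)=\mathbb E[g_\epsilon(X_1-z);\,|X_1|<2]$. For $|z|<1$, apply Step 2 and Proposition 2.1 to $X-z$. The functions $(1-\chi)\partial^\alpha g_\epsilon$ are bounded uniformly in $\epsilon\le1$. Hence, for every $\alpha$ and every $\epsilon\le\rho_0^2$,
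$$\sup_{B_1}|\partial^\alpha f_\epsilon|\le C_\alpha P_0\sum_{j:\ \rho_j^2\ge\epsilon}\rho_j^{\,k-|\alpha|}\omega(\rho_j).\tag{2.9}$$

Now let $|\alpha|\le k$ and $h\le\rho_0$. The right side of (2.9) is at most $CP_0$. We also have $\partial_\epsilon f_\epsilon=\frac12\Delta f_\epsilon$. Using (2.9) for derivatives of orders $|\alpha|+2$ and $|\alpha|+1$, we obtain
$$\int_0^{h^2}\sup_{B_1}|\partial_\epsilon\partial^\alpha f_\epsilon|\,d\epsilon+h\sup_{B_1}|\nabla\partial^\alpha f_{h^2}|\le CP_0\sum_j\omega(\rho_j)\min\Big(1,\frac h{\rho_j}\Big)\le CP_0\,\omega^*(h).\tag{2.10}$$
Since $\omega^*(h)\to0$ as $h\to0$, the functions $f_\epsilon$ converge in $C^k(B_1)$. The limit is a density of $X_1$ on $B_1$, and (2.2) follows. Finally, (2.10) with $h=\rho_0|z|$ gives
$$|\partial^\alpha p_1(z)-\partial^\alpha p_1(0)|\le CP_0\,\omega^*(\rho_0|z|).$$
Undoing the scaling yields (2.3). ∎

*Proof of Theorem 2.2.* Let $S=(\sigma\sigma^*(y))^{1/2}$, so that $\|S\|\le CK$ and $\|S^{-1}\|\le\lambda^{-1/2}$. For a small $c=c(m,d,k)$, put
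$$h=\min\big(\sqrt t,\ c\sqrt\lambda/K^2,\ cR/K\big).$$
Then $h\|S\|\le R$. The process $Z_s=(hS)^{-1}(X_{t-h^2(1-s)}-y)$ has coefficients
$$\tilde\sigma(z)=S^{-1}\sigma(y+hSz),\qquad \tilde b(z)=hS^{-1}b(y+hSz).$$
We have $\tilde\sigma\tilde\sigma^*(0)=I$. On $B_1$, the derivatives of $\tilde\sigma$ of orders $1,\dots,k+1$ are at most $C\lambda^{-1/2}Kh\|S\|\le Cc$. The function $\tilde b$ and its derivatives are at most $C\lambda^{-1/2}Kh\le C$.

For small $c$, Theorem 2.1 thus applies to $Z$ with $\omega(r)=r$, $r=1$ and constants depending only on $m,d,k$. Changing variables back gives
$$|\partial^\alpha p_t(y)|\le C(h\sqrt\lambda)^{-m-|\alpha|}\,\mathbb P(|X_t-y|<R),$$
which is (a). For (b), take $R=1$, $K=C|y|^q$ and $\lambda=c|y|^{-\bar q}$. ∎

### 2.5. Proof of Theorem 2.3

Write $X=M+V$, where $M=\int\sigma\,dW$. Put
$$\delta_j=4^{-j}t,\qquad s_j=t-\delta_j,\qquad R_j=\langle M\rangle_t-\langle M\rangle_{s_j}.$$
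We show that it suffices to forecast the matrices $R_j$ with square-summable relative errors.

**Proposition 2.2.** *Let $\Gamma_j$ be $\mathcal F_{s_j}$-measurable symmetric matrices. Let $E$ be the event on which the eigenvalues of $\Gamma_j/\delta_j$ eventually stay in a compact subset of $(0,\infty)$, and*
$$\sum_j\big(\delta_j^{-2}|R_j-\Gamma_j|^2+\delta_j^{-1}|V_t-V_{s_j}|^2\big)<\infty.$$
*Then the law of $X_t$ restricted to $E$ is absolutely continuous.*

*Proof.* *Step 1 (localization).* For $s\in[s_j,s_{j+1})$, set
$$\mu_s=M_s+V_{s_j},\qquad S_s=\Gamma_j-\langle M\rangle_s+\langle M\rangle_{s_j}.$$
The jumps of these processes at $s_j$ are
$$\Delta\mu_j=V_{s_j}-V_{s_{j-1}},\qquad \Delta S_j=(\Gamma_j-R_j)-(\Gamma_{j-1}-R_{j-1}).$$
Put $\eta_j=\delta_j^{-1/2}|\Delta\mu_j|+\delta_j^{-1}|\Delta S_j|$, which is $\mathcal F_{s_j}$-measurable. On $E$ we have $\sum\eta_j^2<\infty$. Also $\Gamma_{j+1}-\Delta S_{j+1}\le S_s\le\Gamma_j$ on $[s_j,s_{j+1})$. So $E$ is covered by the countably many events $E_{j_0,n}$ on which
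$$n^{-1}\delta_jI<S_s<n\delta_jI,\qquad\sum_{j_0<i\le j}\eta_i^2\le1\tag{2.11}$$
for all $j\ge j_0$ and all $s\in[s_j,s_{j+1})$.

Fix $j_0,n$, and condition on the $\mathcal F_{s_{j_0}}$-event that (2.11) holds at time $s_{j_0}$. Let $\tau$ be the first later time at which it fails, with $\tau=t$ if it never does. From time $\tau$ on, freeze $(\mu,S)$ at $(\mu_{\tau-},S_{\tau-})$, and keep the same notation. Then $\eta_j=0$ when $s_j\ge\tau$, and $\sum_{j>j_0}\eta_j^2\le1$.

Fix $J>j_0$. Sums below run over $j_0<j\le J$, and constants do not depend on $J$.

*Step 2 (a weighted density bound).* Let $\pi_s(y)=g_{S_s}(y-\mu_s)$. Between jump times we have $dS=-d\langle\mu\rangle$, so $\pi_s(y)$ is a bounded martingale there by Itô's formula. Put
$$\ell_j(y)=\log\frac{\pi_{s_j}(y)}{\pi_{s_j-}(y)},\qquad \Lambda(y)=\sum_j\ell_j(y).$$
Successive conditioning gives
$$\mathbb E[\pi_{s_J}(y)e^{-\Lambda(y)}]=\mathbb E[\pi_{s_{j_0}}(y)]\le C.$$
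Let $W'$ be an independent $m$-dimensional Brownian motion, and let $Y_J=\mu_{s_J}+S_{s_J}^{1/2}W'_1$. Given $\mathcal F_{s_J}$, this vector has density $\pi_{s_J}$. Thus, for every Borel set $O$,
$$\mathbb E[\mathbf 1_O(Y_J)\,e^{-\Lambda(Y_J)}]\le C|O|.\tag{2.12}$$

*Step 3 (the weight is tight).* We claim that $\mathbb E|\Lambda(Y_J)|\le C$. Write $S=S_{s_j}$, $S_-=S_{s_j-}$ and $w=y-\mu_{s_j}$. Then
$$\ell_j(y)=\tfrac12H_j:(ww^*-S)+h_j\cdot w+\kappa_j,$$
where $H_j=S_-^{-1}-S^{-1}$, $h_j=S_-^{-1}\Delta\mu_j$ and
$$2\kappa_j=\operatorname{tr}(S_-^{-1}S-I)-\log\det(S_-^{-1}S)+h_j\cdot\Delta\mu_j.$$
By (2.11),
$$|H_j|\le C\eta_j\delta_j^{-1},\qquad |h_j|\le C\eta_j\delta_j^{-1/2},\qquad |\kappa_j|\le C\eta_j^2.$$

Let $N$ be the continuous martingale that equals $M_{\cdot\wedge\tau}$ up to time $s_J$, and is continued by $S_{s_J}^{1/2}W'$ until $T=s_J+1$. Then
$$Y_J-\mu_{s_j}=N_T-N_{s_j}+\sum_{i>j}\Delta\mu_i,\qquad\langle N\rangle_T-\langle N\rangle_{s_j}=S_{s_j}+\sum_{i>j}\Delta S_i.$$
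The two sums are bounded by $\delta_j^{1/2}\bar\eta_j$ and $\delta_j\bar\eta_j$ respectively, where $\bar\eta_j=\sum_{i>j}2^{j-i}\eta_i$. Young's inequality gives $\sum\bar\eta_j^2\le1$. In particular, $|\langle N\rangle_T-\langle N\rangle_{s_j}|\le C\delta_j$ on $\{s_j<\tau\}$.

Set $\zeta_j=1+\delta_j^{-1/2}\sup_{s\ge s_j}|N_s-N_{s_j}|$. The conditional Doob inequality yields
$$\mathbb E\sum_j\eta_j^2\zeta_j^2\le C.\tag{2.13}$$
Applying Itô's formula to $(N-N_{s_j})(N-N_{s_j})^*$, we find
$$\Lambda(Y_J)=\int^T\phi_s\cdot dN_s+\mathcal R,\qquad\phi_s=\sum_{j:\ s_j<s}\big(H_j(N_s-N_{s_j})+h_j\big),$$
with $|\mathcal R|\le C\sum_j(\eta_j^2+\eta_j\bar\eta_j\zeta_j)$. By (2.13) and the Cauchy–Schwarz inequality, $\mathbb E|\mathcal R|\le C$.

To bound the stochastic integral, cut the time interval at those $s_i$, $i\le J$, that precede $\tau$. On the piece starting at $s_i$, the trace of $\langle N\rangle$ increases by at most $C\delta_i$, and $|\phi_s|\le C\sum_{j\le i}\eta_j\zeta_j\delta_j^{-1/2}$. The quadratic variation of the integral is therefore at most
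$$C\sum_i\Big(\sum_{j\le i}2^{j-i}\eta_j\zeta_j\Big)^2\le C\sum_j\eta_j^2\zeta_j^2.$$
With (2.13), this proves the claim.

*Step 4 (conclusion).* By (2.12) and Markov's inequality, $\mathbb P(Y_J\in O)\le Ce^A|O|+C/A$ for every $A>0$. On $E_{j_0,n}$ we have $Y_J\to X_t$ as $J\to\infty$. For open $O$, Fatou's lemma gives
$$\mathbb P(E_{j_0,n}\cap\{X_t\in O\})\le Ce^A|O|+C/A.$$
Cover a null set by open sets of vanishing measure, and then let $A\to\infty$. ∎

*Proof of Theorem 2.3.* (a) On $\{X_{s_j}\in D\}$ take
$$\Gamma_j=\int_{s_j}^t\mathbb E[a(u,X_{s_j})\mid\mathcal F_{s_j}]\,du,$$
and take $\Gamma_j=0$ elsewhere. Definition 2.1(ii) remains valid at the random point $x=X_{s_j}$. To see this, approximate that point by countably valued ones and use Definition 2.1(i).

Fix an open ball $B\Subset D$, and let $G_j$ be the event that $X$ stays in $B$ on $[s_j,t]$. These events increase to $\{X_t\in B\}$. On $G_j$ we have $|V_t-V_{s_j}|\le K\delta_j$, and the eigenvalues of $\Gamma_j/\delta_j$ lie in $[\lambda,K]$. Moreover $\mathbb E[\mathbf 1_{G_j}|X_u-X_{s_j}|^2]\le C\delta_j$ for $u\in[s_j,t]$. Hence (H2) and (2.1) give, for large $j$,
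$$\mathbb E[\mathbf 1_{G_j}|R_j-\Gamma_j|^2]\le C\delta_j^2\,\omega(\sqrt{\delta_j})^2.$$
Since $\sum_j\omega(\sqrt{\delta_j})^2<\infty$, the conditions of Proposition 2.2 hold a.s. on $\{X_t\in B\}$. Countably many such balls cover $D$.

(b) Take $\Gamma_j=\frac13\int_{s_{j-1}}^{s_j}a_u\,du$ for $j\ge1$. By the Cauchy–Schwarz inequality,
$$\sum_j\delta_j^{-2}\big(|R_j-\delta_j\bar a|^2+|\Gamma_j-\delta_j\bar a|^2\big)\le C\int_0^t\frac{|a_u-\bar a|^2}{t-u}\,du.$$
In particular $\Gamma_j/\delta_j\to\bar a$ on $E$. Hardy's inequality gives $\sum_j\delta_j^{-1}|V_t-V_{s_j}|^2\le C\int_0^t|b_u|^2du$. Proposition 2.2 now applies. ∎

### 2.6. Proof of Theorem 2.4

Fix a nonzero $\psi\in C_c^\infty((1,2))$ with $0\le\psi\le1$, a small $\varepsilon\le1/2$, and an integer $Q\ge3$. For $j\ge1$, put
$$n_j=Q^j,\qquad c_j=\varepsilon\, n_j^{-k}\omega(1/n_j),\qquad\psi_j(s)=\psi(n_j^2(1-s)).$$
The functions $\psi_j$ have disjoint supports. Define
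$$a(s,x)=1-\sum_jc_j\,\psi_j(s)\cos(n_jx-k\pi/2).$$
Since $\omega(1/n)\min(1,nr)\le\omega(r)$, this function has all the stated bounds. It is smooth for $s<1$, so the SDE has a strong solution on $[0,1)$. That solution is an $L^2$-bounded martingale and extends to $s=1$.

*Proof of (a).* Here $\sum_jc_jn_j^k=\infty$. If $X_1$ had a $W^{k,\infty}$ density near $0$, then $\mathbb E\,g^{(k)}_\epsilon(X_1)$ would stay bounded as $\epsilon\to0$. We show that it does not.

*Case $k=0$.* By Itô's formula, $\varphi_s(\xi)=\mathbb E\cos(\xi X_s)$ satisfies
$$\varphi_s(\xi)=e^{-s\xi^2/2}+\frac{\xi^2}4\sum_jc_j\int_0^s\psi_j(u)\,e^{-(s-u)\xi^2/2}\big[\varphi_u(\xi+n_j)+\varphi_u(\xi-n_j)\big]\,du.$$
The integral operator preserves positivity and has norm at most $\varepsilon$ on bounded functions. Its Neumann series shows that $\varphi_s(\xi)\ge e^{-s\xi^2/2}$. Substituting this back gives $\varphi_1(\xi)\ge c\,c_j$ for $|\xi-n_j|\le1$. Therefore
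$$\mathbb E\,g_\epsilon(X_1)=\frac1{2\pi}\int e^{-\epsilon\xi^2/2}\varphi_1(\xi)\,d\xi\longrightarrow\infty.$$

*Case $k\ge1$.* Now $|\partial_xa|\le\varepsilon$. Apply Theorem 2.1 with order $0$ and modulus $\sqrt r$. The densities $p_s$, $\frac12\le s\le1$, are bounded and $\frac12$-Hölder, uniformly in $s$ and $\varepsilon$. Since also $\|X_s-W_s\|_{L^2}\le\varepsilon$, we have $p_s(0)\ge1/4$ for all such $s$ once $\varepsilon$ is small.

With $\tau=1-s+\epsilon$, Itô's formula gives
$$\mathbb E\,g_\epsilon^{(k)}(X_1)=g^{(k)}_{1+\epsilon}(0)-\frac12\sum_jc_j\int\psi_j(s)\int\cos(n_jx-k\pi/2)\,g^{(k+2)}_\tau(x)\,p_s(x)\,dx\,ds.$$
On the support of $\psi_j$ we have $\tau\ge n_j^{-2}$. Replacing $p_s(x)$ by $p_s(0)$ shows that the inner integral is
$$(-1)^{k+1}p_s(0)\,n_j^{k+2}e^{-\tau n_j^2/2}+O(n_j^{k+3/2}).$$
The errors contribute $O(\sum_jn_j^{-1/2})$. The main terms all have the same sign, and their total is at least $c\sum_jc_jn_j^ke^{-\epsilon n_j^2/2}$ in absolute value. This tends to infinity.

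*Proof of (b).* Take $k=0$, and put
$$F_J(x)=\sum_{j\le J}c_j\cos n_jx,\qquad v_J=\sum_{j\le J}c_j^2,\qquad K_j(s)=\tfrac12n_j^2e^{-(1-s)n_j^2/2}.$$
By hypothesis $v_J\to\infty$. Itô's formula for $e^{-(1-s)n_j^2/2}\cos n_jX_s$ gives
$$F_J(X_1)=O(1)+N_J+\sum_{j\le J}\sum_ic_ic_j\int K_j\psi_i\cos(n_iX_s)\cos(n_jX_s)\,ds,$$
where the stochastic integral $N_J$ satisfies
$$\mathbb EN_J^2\le3\sum_{i,j\le J}c_ic_jQ^{-|i-j|}\le Cv_J.$$
We have $\int K_j\psi_i\le CQ^{-2|i-j|}$, and $(c_j)$ is nonincreasing. So the terms with $i\ne j$ total at most $CQ^{-2}v_J$ in absolute value, with $C$ absolute.

The diagonal terms are $c_j^2Y_j$, where $Y_j=\int K_j\psi_j\cos^2(n_jX_s)\,ds\in[0,1]$. Let $u_j=1-2n_j^{-2}$. Since $|a-1|\le\varepsilon$, Itô's formula gives
$$\mathbb E[\cos2n_jX_s\mid\mathcal F_{u_j}]\ge-e^{-2n_j^2(s-u_j)}-\varepsilon,\qquad s\ge u_j.$$
For small $\varepsilon$ it follows that $\mathbb E[Y_j\mid\mathcal F_{u_j}]\ge\kappa>0$, with $\kappa$ depending only on $\psi$. Each $Y_j$ is $\mathcal F_{u_{j+1}}$-measurable. Hence $\sum_{j\le J}c_j^2(Y_j-\mathbb E[Y_j\mid\mathcal F_{u_j}])$ is a martingale, with variance at most $v_J$.

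Choose $Q$ so large that $CQ^{-2}\le\kappa/4$, and let $A_J=\{F_J\ge\kappa v_J/2\}$. Chebyshev's inequality gives $\mathbb P(X_1\in A_J)\to1$. On the other hand, $A_J$ is $2\pi$-periodic, and orthogonality gives $|A_J\cap[0,2\pi]|\le C/v_J$. Along a subsequence with $\sum1/v_J<\infty$, the set $\limsup A_J$ is Lebesgue null and carries the law of $X_1$. ∎

## 3. A square root-type process near the origin

Consider the equation studied in [5],
$$dX_s=(\mathsf a(X_s)-\mathsf b(X_s)X_s)\,ds+\gamma(X_s)X_s^\vartheta\,dW_s,\qquad X_0=x>0,\quad\tfrac12\le\vartheta<1.$$
We assume that $\mathsf a,\mathsf b,\gamma\in C_b^\infty$, that $\mathsf a(0)>0$, and that $\gamma>0$ on $[0,\infty)$. There is a pathwise unique nonnegative solution [5, Proposition 3.1]. Its speed density is
$$\mathfrak m(y)=\frac1{\gamma(y)^2y^{2\vartheta}}\exp\int_1^y\frac{2(\mathsf a(z)-\mathsf b(z)z)}{\gamma(z)^2z^{2\vartheta}}\,dz.$$

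**Proposition 3.1.** *For all $t>0$ and $k\ge0$, there is $C$ such that*
$$|p_t^{(k)}(y)|\le Cy^{-2\vartheta k}\,\mathfrak m(y)$$
*for small $y>0$. In particular, if $\vartheta=1/2$ and $l^*=2\mathsf a(0)/\gamma(0)^2$, then $|p_t^{(k)}(y)|\le Cy^{l^*-1-k}$.*

The explicit CIR density shows that this power cannot be improved in general. Thus $p_t^{(k)}(0+)=0$ as soon as $l^*>k+1$. The condition in [5, Proposition 3.4] is $l^*>2k+3+q'_{2k+3}(2)$, where $q'$ is the tail exponent of that paper.

*Proof.* Put $\ell=y^{2\vartheta}/2$ and $h^2=y^{2\vartheta}/4$, with $y$ so small that $y\le1$ and $h^2\le t$. The process $(X_{t-h^2(1-s)}-y)/\ell$ has diffusion coefficient and drift
$$\gamma(y+\ell z)(1+\ell z/y)^\vartheta,\qquad \tfrac12\big[\mathsf a(y+\ell z)-\mathsf b(y+\ell z)(y+\ell z)\big].$$
Since $\ell\le y/2$, they satisfy (H1) and (H2) on $B_1$, uniformly in $y$. Theorem 2.1 gives
$$|p_t^{(k)}(y)|\le C\ell^{-1-k}\,\mathbb P_x(X_t\le y+\ell).\tag{3.1}$$

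We use two classical facts [10]. First, $\mathbb P_x(X_t\le y)$ is nonincreasing in $x$. Second, the transition semigroup is symmetric with respect to the speed measure. That measure is $\mathfrak m(y)\,dy$, because the origin is either inaccessible or instantaneously reflecting when $\mathsf a(0)>0$. Hence
$$\mathbb P_x(X_t\le y)\int_0^x\mathfrak m\le\int_0^x\mathbb P_{x'}(X_t\le y)\,\mathfrak m(x')\,dx'\le\int_0^y\mathfrak m.$$
Near $0$ we have
$$\big(\tfrac12\gamma^2y^{2\vartheta}\mathfrak m\big)'=(\mathsf a-\mathsf by)\,\mathfrak m\ge\tfrac12\mathsf a(0)\,\mathfrak m,$$
so $\int_0^y\mathfrak m\le Cy^{2\vartheta}\mathfrak m(y)$. Also $|\mathfrak m'/\mathfrak m|\le Cy^{-2\vartheta}$, so $\mathfrak m(y+\ell)\le C\mathfrak m(y)$. Inserting these bounds in (3.1) proves the first claim. For $\vartheta=1/2$ we have $\mathfrak m(y)\asymp y^{l^*-1}$ near $0$, which gives the second. ∎

## Appendix: Proof of Lemma 2.3

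We have $(\partial_s+L^{(0)}_s)\partial^\gamma g_{\Sigma_s}=0$ and
$$x_i\,\partial^\gamma g_\Sigma=-\sum_p\Sigma_{ip}\,\partial^{\gamma+e_p}g_\Sigma-\gamma_i\,\partial^{\gamma-e_i}g_\Sigma.$$
So each $L^{(i)}_s$ maps $\partial^\gamma g_{\Sigma_s}$ to a finite combination of such functions. The coefficients of this combination are polynomials in $\mathcal A(s)$ and $\Sigma_s$.

The functions $\partial^\gamma g_\Sigma$ are linearly independent. Hence (2.4) determines the $c^{(l)}_\gamma$ recursively, and they vanish for $|\gamma|>n+3l$. For $l\ge1$, each $c^{(l)}_\gamma(s)$ is the integral over $[s,1]$ of a fixed polynomial in $\mathcal A(u)$, $\Sigma_u$ and the $c^{(l')}(u)$ with $l'<l$.

Suppose first that $\rho=1$. By induction on $l$, the coefficients are bounded by $C$. Replacing $\mathcal A$ by $\tilde{\mathcal A}$ changes them, and $\Sigma_s$, by at most $C\int_s^1|\mathcal A-\tilde{\mathcal A}|_1\,du$. The matrix $\Sigma_s$ lies in a fixed compact convex set of positive definite matrices. On that set, $\partial^\gamma g_\Sigma(x)$ and its first derivatives in $\Sigma$ are at most $C_\gamma e^{-2|x|}$. This proves (2.5) and (2.6) for $\rho=1$.

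For general $\rho$, substitute $x=\rho x'$, $1-s=\rho^2(1-s')$ and $\epsilon=\rho^2\epsilon'$. Let $w^{(l)}$ solve (2.4) for $\epsilon'$ and the time-changed jet. Since $L^{(i)}$ is homogeneous of degree $i-2$, uniqueness gives
$$v^{(l)}_s(x)=\rho^{\,l-m-n}\,w^{(l)}_{s'}(x'),$$
and (2.5) follows.

Next, multiply each $\hat a_\beta$ by $\rho^{|\beta|}$ and each $\hat b_\beta$ by $\rho^{|\beta|+1}$. This multiplies $L^{(i)}$ by $\rho^i$, and hence $w^{(l)}$ by $\rho^l$. So $\rho^{m+n}v[\mathcal A]_s(x)$ is the function associated, in the primed variables, with this rescaled jet. The rescaled jet is still bounded by $K$, and the rescaling turns $|\cdot|_\rho$ into $|\cdot|_1$. The case $\rho=1$ now gives (2.6). ∎
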